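\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{TEO}{Theorem}[section]
\newtheorem{LEM}[TEO]{Lemma}
\newtheorem{COR}[TEO]{Corollary}
\theoremstyle{definition}
\newtheorem{REM}[TEO]{Remark}
\def\OO{{\mathcal O}}
\newcommand\proj{\mathbb P}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{On the Koszul cohomology of paracanonical curves of even genus on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach Koszul classes to the maps from a vector bundle to a line bundle, and prove that they span a full symmetric power. For a curve $C$ of genus $g=2m$ on a suitable K3 surface, with rank two Lazarsfeld--Mukai bundle $E$, this embeds $\Sym^mH^0(E\otimes\eta)$ in the dual of $K_{m-3,2}(C,K_C\otimes\eta)$, the group occurring in the Prym--Green conjecture. When $\eta$ comes from a class of square $-4$ on the surface, as for Prym curves on standard Nikulin surfaces, the embedding is an isomorphism and we obtain the whole Betti table. On a general K3 section, the extra syzygies occur along a divisor of class $2\theta$ in the Jacobian. In genus $6$ this divisor is the whole Koszul divisor.
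\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb C$. Given line bundles $B$ and $L$ on a projective variety $X$, put $V=H^0(L)$. The Koszul group $K_{p,q}(X,B,L)$ of \cite{gr} is the cohomology of
\[
\Lambda^{p+1}V\otimes H^0(B\otimes L^{q-1})\to\Lambda^{p}V\otimes H^0(B\otimes L^{q})\to\Lambda^{p-1}V\otimes H^0(B\otimes L^{q+1}),
\]
and $B$ is dropped from the notation when it is trivial. For general canonical curves these groups were computed by Voisin \cite{v02,v05}, using K3 surfaces.

A paracanonical curve is a pair $(C,K_C\otimes\alpha)$, with $\alpha$ nontrivial of degree zero. The Prym--Green conjecture \cite{fl,cefs} predicts its syzygies when $C$ is general and $\alpha$ is torsion. Farkas and Kemeny proved it in odd genus \cite{fk1,fk2,fk3}, and the first two of these papers use K3 surfaces carrying a class of square $-4$ orthogonal to $C$. For $g=2m$ the conjecture amounts to property $N_{m-3}$, that is, to
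\begin{equation}\label{pg}
K_{m-3,2}(C,K_C\otimes\alpha)=0.
\end{equation}

For $\alpha$ of order two, \eqref{pg} has been checked in low genus on binary curves \cite{cf} and on irreducible nodal curves \cite{cefs}. Payne and Willwacher \cite{pw} have carried the verification up to genus $30$. The exceptions in this range are $g=8$ \cite{cfvv} and $g=16$ \cite{tr}. Farkas and Verra \cite{fv} showed by an intersection computation that \eqref{pg} fails, in every even genus, for Prym curves on Nikulin surfaces.

We do not prove the Prym--Green conjecture in even genus, which remains open. What we do is to construct the syzygies that violate \eqref{pg} on K3 sections and, for classes of square $-4$, to show that there are no others.

The construction is general (Theorem \ref{nonvan}). Suppose that a bundle $E$ of rank $r$ is generically generated by a space of $k+r$ sections, and that no nonzero element of a subspace $T\subset\Hom(E,L)$ kills a nonzero section in this space. If $H^0(\det E\otimes L^{-1})=0$, we obtain an injection
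\[
\Sym^kT\hookrightarrow K_{k,0}(X,\det E,L).
\]

We apply it to a smooth curve $C$ of genus $g=2m\geq6$ on a K3 surface $S$ with $\Pic(S)=\mathbb ZC\oplus C^\perp$, and to a class $\eta\in C^\perp$ with nontrivial restriction $\eta_C$. Then $K_C\otimes\eta_C$ fails property $N_{m-3}$ as soon as $-\eta^2\leq m+1$ (Theorem \ref{lower}). So a proof of \eqref{pg} on such surfaces would need classes whose square grows with the genus.

The main result (Theorem \ref{main}) concerns the case $\eta^2=-4$. For every such curve we prove that
\[
K_{m-3,2}(C,K_C\otimes\eta_C)^\vee\cong\Sym^mH^0(S,E\otimes\eta),
\]
where $E$ is the Lazarsfeld--Mukai bundle of a minimal pencil on $C$. This space has dimension $\binom{g-3}{m}$. The group $K_{m-2,1}$ has the same dimension, and all other Betti numbers are those predicted by the conjecture.

In the last section the twist varies in the Jacobian of a general K3 section. Property $N_{m-3}$ fails along the theta divisor of $E|_C$ (Theorem \ref{theta}), and in genus $6$ it fails only there (Corollary \ref{six}).

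Our construction is in the line of those of Green and Lazarsfeld (appendix to \cite{gr}), Voisin \cite{v02} and Aprodu and Nagel \cite{an}, which give classes in $K_{p,1}(X,\det E)$ for $E$ of rank two. Here the embedding line bundle is not $\det E$, and the classes are parametrized by maps $E\to L$. The Mukai bundle was already used in genus $8$ in \cite{cfvv}. For the upper bound in Theorem \ref{main} we follow the method of \cite{fk1,fk2}, which combines Green's conjecture for a hyperplane section with a theorem of Farkas, Musta\c t\u a and Popa \cite{fmp}.

\section{Koszul classes and paracanonical curves}

\subsection{Construction of Koszul classes}

Set
\[
Z_p(X,B,L):=\ker\big(\Lambda^pV\otimes H^0(B)\to\Lambda^{p-1}V\otimes H^0(B\otimes L)\big).
\]
This is $K_{p,0}(X,B,L)$ if $H^0(B\otimes L^{-1})=0$. If $L$ is globally generated and $M_L$ is the kernel of $V\otimes\OO_X\to L$, it is $H^0(\Lambda^pM_L\otimes B)$. Contraction by an element of $V^\vee$ maps $Z_{p+1}$ to $Z_p$, so
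\begin{equation}\label{mono}
Z_p(X,B,L)=0\ \Longrightarrow\ Z_{p+1}(X,B,L)=0.
\end{equation}

A bilinear map $T\times U\to V$, $(\sigma,e)\mapsto\sigma(e)$, is called \emph{nondegenerate} if $\sigma(e)\neq0$ whenever $\sigma$ and $e$ are both nonzero. For nonzero $T$ and $U$ it then defines a morphism $\proj(T)\times\proj(U)\to\proj(V)$ between spaces of lines. This morphism is finite, because $\OO(1)$ pulls back to an ample bundle. In particular
\begin{equation}\label{hopf}
\dim V\geq\dim T+\dim U-1.
\end{equation}
The next lemma is a standard property of $1$-generic matrices (cf.\ \cite{ei}).

\begin{LEM}\label{EN}
Let $T\times F\to V$ be nondegenerate, and let $e_1,\dots,e_k$ be a basis of $F$, with $k\geq1$. The linear map $\Sym^kT\to\Lambda^kV$ given by $\sigma^k\mapsto\sigma(e_1)\wedge\dots\wedge\sigma(e_k)$ is injective.
\end{LEM}

\proof
Let $t=\dim T\geq1$. The image of $\proj(T)\times\proj(F)$ has dimension $k+t-2$. So we may replace $V$ by a general quotient of dimension $k+t-1$ and keep nondegeneracy. On $\proj(T)=\proj^{t-1}$ the map $V^\vee\otimes\OO\to F^\vee\otimes\OO(1)$ is then surjective, and its Eagon--Northcott complex
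\[
0\to\mathcal E_{t-1}\to\dots\to\mathcal E_1\to\Lambda^kV^\vee\otimes\OO\to\OO(k)\to0
\]
is exact. Each $\mathcal E_i$ is a sum of copies of $\OO(-i)$, with $1\leq i\leq t-1$, and has no cohomology. Hence $\Lambda^kV^\vee\to H^0(\OO(k))$ is an isomorphism. Its transpose is the map in the statement.
\qed

\begin{TEO}\label{nonvan}
Let $X$ be an integral projective variety, $L$ a line bundle and $E$ a vector bundle of rank $r$. Let $U\subset H^0(E)$ be a subspace of dimension $k+r>r$ which generates $E$ at a general point. Let $T\subset\Hom(E,L)$ be a subspace such that $T\times U\to V=H^0(L)$ is nondegenerate. Then there is an injective linear map, canonical up to a scalar,
\[
\Sym^kT\hookrightarrow Z_k(X,\det E,L).
\]
\end{TEO}

\proof
Fix a generator of $\Lambda^{k+r}U$. For $\sigma\in T$, let $\gamma_\sigma$ be its image under
\[
\Lambda^{k+r}U\to\Lambda^kU\otimes\Lambda^rU\xrightarrow{\ \Lambda^k\sigma\otimes\det\ }\Lambda^kV\otimes H^0(\det E),
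\]
where the first arrow is comultiplication. By coassociativity, the Koszul differential of $\gamma_\sigma$ is, up to sign, the image of the same generator under
\[
\Lambda^{k+r}U\to\Lambda^{k-1}U\otimes\Lambda^{r+1}U\xrightarrow{\ \Lambda^{k-1}\sigma\otimes c\ }\Lambda^{k-1}V\otimes H^0(L\otimes\det E),
\]
where
\[
c(u_0\wedge\dots\wedge u_r)=\sum_{j=0}^r(-1)^j\sigma(u_j)\det(u_0,\dots,\widehat{u_j},\dots,u_r).
\]
At each point of $X$ this is an alternating function of $r+1$ vectors in a space of dimension $r$. So $c=0$ and $\gamma_\sigma\in Z_k(X,\det E,L)$. As $\gamma_\sigma$ is a homogeneous polynomial of degree $k$ in $\sigma$, there is a linear map on $\Sym^kT$ with $\sigma^k\mapsto\gamma_\sigma$.

Choose a point $x$ at which $U$ generates $E$. Choose a basis of $U$ whose first $k$ elements $e_1,\dots,e_k$ vanish at $x$. Evaluating the factor $H^0(\det E)$ at $x$ sends $\gamma_\sigma$ to a fixed nonzero multiple of $\sigma(e_1)\wedge\dots\wedge\sigma(e_k)$. Injectivity follows from Lemma \ref{EN}.
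\qed

\subsection{Construction of paracanonical curves on K3 surfaces}\label{setup}

Let $C$ be a smooth curve of genus $g=2m\geq6$. Let $\alpha\in\Pic^0(C)$ be nontrivial, with $K_C\otimes\alpha$ globally generated. Green's duality \cite{gr} gives
\begin{equation}\label{dual}
K_{p,2}(C,K_C\otimes\alpha)^\vee\cong Z_{g-3-p}(C,K_C,K_C\otimes\alpha).
\end{equation}
The section ring is Cohen--Macaulay, and its Artinian reduction has Hilbert function $(1,g-3,g)$. Hence, apart from $b_{0,0}=1$, the only nonzero Betti numbers $b_{p,q}=\dim K_{p,q}(C,K_C\otimes\alpha)$ have $q=1$ or $q=2$, and
\begin{equation}\label{euler}
b_{p,1}-b_{p-1,2}=(g-3)\binom{g-3}{p}-\binom{g-3}{p+1}-g\binom{g-3}{p-1}.
\end{equation}
The right-hand side vanishes for $p=m-2$, so $b_{m-2,1}=b_{m-3,2}$.

From now on $C$ lies on a smooth projective K3 surface $S$. We put $H=\OO_S(C)$ and assume
\begin{equation}\label{lattice}
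\Pic(S)=\mathbb ZH\oplus H^\perp.
\end{equation}
We write $\Pic(S)$ additively when convenient. By \eqref{lattice}, the number
\[
d(N):=\frac{N\cdot H}{2g-2}
\]
is an integer for every $N\in\Pic(S)$. The bundle $H$ is nef and $H^\perp$ is negative definite, so we have:
\begin{itemize}
\item[(a)] an effective divisor $\Delta$ with $d(\Delta)\leq0$ has $d(\Delta)=0$, is disjoint from $C$, and satisfies $h^0(\Delta)=1$;
\item[(b)] a class with $d=1$ is not the sum of two classes with $h^0\geq2$.
\end{itemize}

If a smooth curve of genus $h$ on $S$ has Clifford index less than $[\frac{h-1}{2}]$, then its class is the sum of two classes with $h^0\geq2$ (\cite{gl}, see also \cite[\S8]{kn}). By (b), $C$ has Clifford index $m-1$, hence gonality $m+1$.

Let $A$ be a pencil of degree $m+1$ on $C$. Its Lazarsfeld--Mukai bundle $E$ is defined by
\[
0\to E^\vee\to H^0(A)\otimes\OO_S\to A\to0.
\]
By \cite{la}, $E$ has rank two and is globally generated outside a finite set, and
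\[
\det E=H,\quad c_2(E)=m+1,\quad h^0(E)=m+2,\quad h^1(E)=h^2(E)=0.
\]
We put $U:=H^0(S,E)$. Since $H^0(E\otimes H^{-1})=H^0(E^\vee)=0$, the space $U$ injects into $H^0(E|_C)$.

A rank two bundle $G$ on $S$ with $d(\det G)=1$ will be called \emph{stable} if $d(N)\leq0$ for every invertible subsheaf $N\subset G$.

\begin{LEM}\label{stable}
The bundle $E$ is stable. Every nonzero map between two stable bundles with the same determinant is an isomorphism.
\end{LEM}

\proof
Let $N\subset E$ be saturated, with quotient $(H-N)\otimes I_\xi$. This quotient is globally generated outside a finite set. Moreover $H-N$ is nontrivial, because $H^0(E^\vee)=0$. So $h^0(H-N)\geq2$, and (a) gives $d(N)\leq0$.

If a map between stable bundles had rank one, the double dual of its image would have $d\geq1$ by stability of the source and $d\leq0$ by stability of the target. So a nonzero map has rank two, and its determinant is a nonzero constant.
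\qed

Finally we fix $\eta\in H^\perp$ whose restriction $\eta_C$ is nontrivial, and we set
\[
L:=H\otimes\eta,\qquad L_C=K_C\otimes\eta_C,\qquad T:=H^0(S,E\otimes\eta).
\]
The wedge product identifies $T$ with $\Hom(E,L)$. By (a),
\begin{equation}\label{noeff}
H^0(S,\eta)=H^0(S,\eta^{-1})=0.
\end{equation}

The basic example is a Nikulin surface of standard type and Picard number $9$ \cite{fv}. There $H^\perp$ is generated by eight disjoint smooth rational curves $N_i$ and by $\eta=-\frac12\sum N_i$. One has $\eta^2=-4$, and $\eta_C$ has order two. The surfaces of \cite{bv,fk2}, with $H^\perp=\mathbb Z\eta$ and $\eta^2=-4$, also satisfy \eqref{lattice}.

\section{Property $N_p$ for twists coming from the surface}

We keep the notation of \S\ref{setup}.

\begin{LEM}\label{nondeg}
The map $T\times U\to H^0(C,L_C)$, $(\sigma,e)\mapsto(\sigma\wedge e)|_C$, is nondegenerate, and
\[
m+2+\eta^2\leq\dim T\leq m-2.
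\]
\end{LEM}

\proof
By \eqref{noeff}, $H^0(S,L)$ injects into $H^0(C,L_C)$. Suppose then that $\sigma\wedge e=0$ on $S$, with $\sigma$ and $e$ nonzero. The saturation $N$ of $\OO_S\cdot e$ in $E$ contains the image of $\sigma:\eta^{-1}\to E$. So $N$ and $N+\eta$ are effective, and they have $d\leq0$ by Lemma \ref{stable}. By (a) both are trivial on $C$. This contradicts $\eta_C\neq\OO_C$.

The upper bound now follows from \eqref{hopf}, since $h^0(L_C)=2m-1$. For the lower bound, the inclusion $E^\vee\subset\OO_S^2$ and \eqref{noeff} give $h^2(E\otimes\eta)=h^0(E^\vee\otimes\eta^{-1})=0$. By Riemann--Roch, $\chi(E\otimes\eta)=m+2+\eta^2$.
\qed

\begin{TEO}\label{lower}
Assume that $L_C$ is globally generated. There is an injection
\[
\Sym^mH^0(S,E\otimes\eta)\hookrightarrow K_{m-3,2}(C,L_C)^\vee.
\]
In particular, if $-\eta^2\leq m+1$, then
\[
b_{m-3,2}=b_{m-2,1}\geq\binom{g+1+\eta^2}{m}>0.
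\]
\end{TEO}

\proof
By Lemma \ref{nondeg}, Theorem \ref{nonvan} applies to $E|_C$, $U$ and $T$, with $r=2$ and $k=m$. Since $\det E|_C=K_C$, the injection follows from \eqref{dual}. The inequality follows from the lower bound on $\dim T$.
\qed

For the rest of the section we assume $\eta^2=-4$. The irreducible curves in $H^\perp$ are $(-2)$-curves, and they form a base of a finite root system. The reflections in them change neither $\eta^2$ nor $\eta_C$. After applying an element of the Weyl group, we may and do assume that
\begin{equation}\label{chamber}
\eta\cdot R\geq0\quad\text{for every irreducible curve $R$ with $R\cdot H=0$.}
\end{equation}
The class $\eta$ given above on a Nikulin surface already satisfies \eqref{chamber}.

Since $\chi(\eta)=0$, by \eqref{noeff} we have
\begin{equation}\label{acyclic}
H^i(S,\eta)=H^i(S,\eta^{-1})=0\quad\text{for all } i.
\end{equation}
Thus $V:=H^0(S,L)\cong H^0(C,L_C)$ has dimension $2m-1$. By Lemma \ref{nondeg}, $\dim T=m-2$.

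\begin{LEM}\label{bpf}
The bundle $L$ is globally generated. A general $D\in|L|$ is a smooth connected curve of genus $h=2m-2$ and Clifford index $m-2$.
\end{LEM}

\proof
Suppose that $R$ is an irreducible curve with $R\cdot L<0$. By \eqref{chamber}, $d(R)\geq1$. As $R$ is a fixed component of $|L|$, the class $L-R$ has $d\leq0$ and $h^0=2m-1$, against (a). So $L$ is nef, with $L^2=4m-6>0$.

If $L$ had base points, then $L=k\Phi+R$, with $\Phi$ an elliptic curve, $R$ a rational curve and $k\geq2$ \cite{sd}. This contradicts (b). The Clifford index of $D$ is maximal by (b), as it was for $C$.
\qed

Fix such a curve $D$. It is not hyperelliptic, $K_D=L|_D$, and $\eta_D:=\eta|_D$ has degree $-4$.

\begin{LEM}\label{secant}
Let $Z$ be an effective divisor on $D$ with $\deg Z\leq m+1$ and $H^0(\eta_D(Z))\neq0$. Then $\deg Z=m+1$ and $h^0(\eta_D(Z))=1$. There are only finitely many such divisors.
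\end{LEM}

\proof
For every effective divisor $Z'$ on $D$ there is an exact sequence
\[
0\to\eta^{-1}\to H\otimes I_{Z'}\to K_D\otimes\eta_D^{-1}(-Z')\to0.
\]
With \eqref{acyclic} it gives $h^1(S,H\otimes I_{Z'})=h^0(\eta_D(Z'))$. Take $Z'\leq Z$ minimal such that this number is nonzero. Then $Z'\neq0$, and $Z'$ has the Cayley--Bacharach property for $|H|$. Serre's construction \cite[Theorem 5.1.1]{hl} gives a vector bundle $G$ with
\[
0\to\OO_S\to G\to H\otimes I_{Z'}\to0.
\]

We claim that $G$ is stable. Otherwise there is a saturated $N\subset G$ with $d(N)\geq1$. It maps nontrivially to $H\otimes I_{Z'}$, so $N=H-\Delta$ for an effective divisor $\Delta$ containing $Z'$. By (a), $d(\Delta)=0$, and hence $\Delta^2\leq-2$. Now $Z'\subset D\cap\Delta$, and $D$ is not a component of $\Delta$. Therefore
\[
-\Delta^2=N\cdot\Delta\leq c_2(G)=\deg Z'\leq D\cdot\Delta=\eta\cdot\Delta.
\]
It follows that
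\[
(\eta+\Delta)^2=-4+2\,\eta\cdot\Delta+\Delta^2\geq-4-\Delta^2\geq-2.
\]
By Riemann--Roch one of the classes $\pm(\eta+\Delta)$ has a section. By (a), both $\eta+\Delta$ and $\Delta$ are then trivial on $C$. This contradicts $\eta_C\neq\OO_C$ and proves the claim.

By Lemma \ref{stable}, $G$ is simple. So
\[
2\geq\chi(G,G)=8+H^2-4c_2(G)=4m+6-4\deg Z'.
\]
Hence $Z'=Z$ has degree $m+1$, and minimality gives $h^0(\eta_D(Z))=1$. Moreover $G$ has the same Chern classes as $E$, so $\chi(E,G)=2$. By Serre duality there is a nonzero map $E\to G$ or $G\to E$. Thus $G\cong E$ by Lemma \ref{stable}, and $Z$ is the zero scheme of some $e\in U$.

Twist the sequence $0\to\OO_S\to E\to H\otimes I_Z\to0$ by $\eta$. By \eqref{acyclic} we get $H^0(L\otimes I_Z)=T\wedge e$. So the equation of $D$ is $\sigma\wedge e$ for some $\sigma\in T$. The morphism $\proj(T)\times\proj(U)\to|L|$ is finite by Lemma \ref{nondeg}, so there are finitely many possibilities for $[e]$.
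\qed

We shall use the following theorem of \cite[\S3]{fmp}. Let $D$ be a nonhyperelliptic curve of genus $h$, let $0\leq i\leq h-1$, and let $\zeta$ be a line bundle of degree $h-1-2i$. Then $H^0(\Lambda^iM_{K_D}^\vee\otimes\zeta)\neq0$ if and only if $\zeta\in D_{h-1-i}-D_i$. Here $D_a-D_b$ is the set of differences of effective divisors of degrees $a$ and $b$. (The cases $i$ and $h-1-i$ are exchanged by Serre duality.) The Euler characteristic is zero, so the statement can also be written as
\begin{equation}\label{FMP}
H^0(\Lambda^iM_{K_D}\otimes K_D\otimes\zeta^{-1})\neq0\iff\zeta\in D_{h-1-i}-D_i.
\end{equation}

\begin{LEM}\label{vanish}
$Z_{m-3}(S,L\otimes\eta,L)=0$ and $Z_{m+1}(S,H,L)=0$.
\end{LEM}

\proof
We first prove the corresponding statements on $D$.

Suppose that $H^0(\Lambda^{m-3}M_{K_D}\otimes K_D\otimes\eta_D)\neq0$. This remains true after twisting by any point $x\in D$. By \eqref{FMP}, $\eta_D^{-1}(-x)\in D_m-D_{m-3}$. So there is an effective divisor $Z_1$ of degree $m$ with $H^0(\eta_D(Z_1+x))\neq0$. By Lemma \ref{secant} this is possible only for finitely many $x$, a contradiction.

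Suppose next that $H^0(\Lambda^{m+1}M_{K_D}\otimes K_D\otimes\eta_D^{-1})\neq0$. Then $m+1\leq h-1$. In the same way, \eqref{FMP} gives $\eta_D(-x)\in D_{m-4}-D_{m+1}$ for every $x$. So every $x$ lies on a divisor of $|\eta_D(Z)|$ for some effective $Z$ of degree $m+1$. By Lemma \ref{secant} only finitely many of these linear systems are nonempty, and each consists of one divisor. This is again a contradiction.

Now let $(i,B)$ be $(m-3,L\otimes\eta)$ or $(m+1,H)$, and let $\gamma\in Z_i(S,B,L)$. Let $s\in V$ be the equation of $D$, so that $V/\langle s\rangle=H^0(K_D)$. The image of $\gamma$ in $\Lambda^iH^0(K_D)\otimes H^0(B|_D)$ lies in $Z_i(D,B|_D,K_D)$, which we have just shown to be zero. By \eqref{acyclic}, $H^0(B)$ injects into $H^0(B|_D)$. Hence $s\wedge\gamma=0$. This holds for general $s$, so it holds for all $s\in V$. Since $i<\dim V$, we get $\gamma=0$.
\qed

We come to the main result.

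\begin{TEO}\label{main}
Let $C$ be any smooth curve of genus $g=2m\geq6$ on a K3 surface $S$ satisfying \eqref{lattice}. Let $\eta\in H^\perp$ satisfy $\eta^2=-4$ and $\eta_C\neq\OO_C$, and normalize it as in \eqref{chamber}. Then $L_C=K_C\otimes\eta_C$ is globally generated, and:
\begin{enumerate}
\item $K_{m-3,2}(C,L_C)^\vee\cong\Sym^mH^0(S,E\otimes\eta)$ and $K_{m-2,1}(C,L_C)\cong K_{m-2,1}(S,L)$, and both spaces have dimension $\binom{g-3}{m}$;
\item $K_{p,1}(C,L_C)=0$ for $p\geq m-1$, and $K_{p,2}(C,L_C)=0$ for $p\leq m-4$.
\end{enumerate}
Together with \eqref{euler}, this determines all graded Betti numbers of $(C,L_C)$.
\end{TEO}

\proof
Global generation is Lemma \ref{bpf}. Put $M=M_L$, so that $M|_C=M_{L_C}$. Let $p\geq m-2$ and consider
\[
0\to\Lambda^pM\otimes\eta\to\Lambda^pV\otimes\eta\to\Lambda^{p-1}M\otimes L\otimes\eta\to0.
\]
By \eqref{acyclic} we have $H^0(\Lambda^pM\otimes\eta)=0$ and $H^1(\Lambda^pM\otimes\eta)=Z_{p-1}(S,L\otimes\eta,L)$. The last space vanishes by Lemma \ref{vanish} and \eqref{mono}. Since $\eta=L(-C)$, restriction gives an isomorphism
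\[
H^0(S,\Lambda^pM\otimes L)\cong H^0(C,\Lambda^pM\otimes L_C).
\]
Dividing by $\Lambda^{p+1}V$ and using the hyperplane section theorem \cite{gr}, we obtain
\begin{equation}\label{iso}
K_{p,1}(C,L_C)\cong K_{p,1}(S,L)\cong K_{p,1}(D,K_D)\qquad(p\geq m-2).
\end{equation}

Green's conjecture holds for every smooth curve on a K3 surface \cite{af}. As $D$ has genus $2m-2$ and Clifford index $m-2$, it gives $K_{p,1}(D,K_D)=0$ for $p\geq m-1$, and $K_{m-3,2}(D,K_D)=0$. This proves the first half of (2).

The Artinian reduction of the canonical ring of $D$ has Hilbert function $(1,2m-4,2m-4,1)$. Taking the Euler characteristic of its Koszul complex in degree $m-1$, we find that $K_{m-2,1}(D,K_D)$ has dimension
\[
(2m-4)\left[\binom{2m-4}{m-2}-\binom{2m-4}{m-3}\right]-\binom{2m-4}{m-1}+\binom{2m-4}{m-4}=\binom{2m-3}{m}.
\]
By \eqref{iso} and \eqref{euler}, this is also the dimension of $K_{m-3,2}(C,L_C)$. Since $\dim T=m-2$, it equals $\dim\Sym^mT$. So the injection of Theorem \ref{lower} is an isomorphism, and (1) is proved.

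Finally, consider
\[
0\to\Lambda^{m+1}M\to\Lambda^{m+1}M\otimes H\to\Lambda^{m+1}M|_C\otimes K_C\to0.
\]
The middle term has no sections, by Lemma \ref{vanish}. As $H^1(\OO_S)=0$, we have $H^1(\Lambda^{m+1}M)=K_{m,1}(S,L)$, which is zero by \eqref{iso}. Hence $Z_{m+1}(C,K_C,L_C)=0$. The second half of (2) follows from \eqref{mono} and \eqref{dual}.
\qed

\begin{COR}
Let $(S,H)$ be a Nikulin surface of standard type, of Picard number $9$ and genus $g=2m\geq6$. Every smooth Prym-canonical curve $C\in|H|$ has
\[
b_{m-2,1}=b_{m-3,2}=\binom{g-3}{m},
\]
and its other Betti numbers are those predicted by the Prym--Green conjecture.
\end{COR}

\proof
Such a surface satisfies the hypotheses of Theorem \ref{main}, as recalled in \S\ref{setup}.
\qed

\begin{REM}
The syzygies of Theorem \ref{main} are not caused by a special pencil or by a secant plane. We saw that $C$ has maximal Clifford index. Moreover every divisor of degree at most $m-1$ on $C$ imposes independent conditions on $|L_C|$.

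Indeed, a minimal divisor $Z$ which does not would give a bundle $G$ with $0\to\OO_S\to G\to L\otimes I_Z\to0$. A destabilizing subsheaf would give an effective divisor with $d\leq0$ containing $Z$, which is impossible by (a). So $G$ is stable, hence simple, and $2\geq\chi(G,G)=4m+2-4\deg Z$. This forces $\deg Z\geq m$.
\end{REM}

\section{Property $N_p$ for arbitrary twists on a K3 section}

We now let the twist vary in $\Pic^0(C)$. Assume that $\Pic(S)=\mathbb ZH$ and that $C\in|H|$ is general, of genus $g=2m\geq6$. By \cite{la}, $C$ has finitely many pencils of degree $m+1$. Hence
\[
\Sigma:=(C_{m-1}-C_{m-1})\ \cup\bigcup_{A'\in W^1_{m+1}(C)}(C_{m+1}-A')
\]
is a closed subset of codimension at least two in $\Pic^0(C)$. It contains $C-C$, outside which $\alpha$ is nontrivial and $K_C\otimes\alpha$ is globally generated. Put $E_C=E|_C$ and
\[
\Theta_E:=\{\alpha\in\Pic^0(C)\ :\ H^0(E_C\otimes\alpha)\neq0\}.
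\]
Since $\chi(E_C)=0$, this locus has a natural determinantal scheme structure.

\begin{TEO}\label{theta}
The locus $\Theta_E$ is a divisor of class $2\theta$. For every $\alpha\notin\Sigma$ there is an injection
\[
\Sym^mH^0(C,E_C\otimes\alpha)\hookrightarrow K_{m-3,2}(C,K_C\otimes\alpha)^\vee.
\]
Consequently $K_{m-3,2}(C,K_C\otimes\alpha)\neq0$ for all $\alpha\in\Theta_E\setminus(C-C)$.
\end{TEO}

\proof
Suppose that $E_C$ has an invertible quotient $Q$ of degree at most $g-2$. The kernel $E'$ of $E\to Q$ is a vector bundle on $S$ with $c_1(E')=0$ and
\[
c_2(E')=c_2(E)-H^2+\deg Q\leq1-m<0.
\]
By Bogomolov's inequality, $E'$ contains $H^j$ for some $j\geq1$, against Lemma \ref{stable}. So $E_C$ is semistable. A semistable bundle of rank two with $\chi=0$ has a theta divisor \cite{ra}, and its class is $2\theta$.

Let $e\in U$ be nonzero. By Lemma \ref{stable} and the assumption on $\Pic(S)$, its zero scheme $Z$ is finite, of length $m+1$. It has the Cayley--Bacharach property for $|H|$ \cite[Theorem 5.1.1]{hl}. The zero divisor of $e|_C$ is $D_e=Z\cap C$. So either $\deg D_e\leq m-1$, or $D_e=Z$. In the second case $h^0(H\otimes I_Z)=m+1$ gives $h^0(K_C(-Z))=m$, that is, $\OO_C(D_e)\in W^1_{m+1}(C)$.

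Suppose that $\sigma\wedge e=0$ for some nonzero $\sigma\in H^0(E_C\otimes\alpha)$. Then $\sigma$ is a section of the line subbundle $\alpha(D_e)$, and in both cases $\alpha\in\Sigma$. Thus for $\alpha\notin\Sigma$ the map $H^0(E_C\otimes\alpha)\times U\to H^0(K_C\otimes\alpha)$ is nondegenerate. Theorem \ref{nonvan} and \eqref{dual} give the injection.

The set $\Theta_E\setminus\Sigma$ is dense in $\Theta_E$, so the last assertion follows by semicontinuity.
\qed

A very general curve of genus $6$ or $8$ lies on a surface as above \cite{mu}. In genus $8$, therefore, $\Theta_E$ is set-theoretically part of the Koszul divisor studied in \cite{cfvv}. In genus $6$ there is nothing else.

\begin{COR}\label{six}
Let $C$ be a very general curve of genus $6$ and let $\alpha\in\Pic^0(C)$ be nontrivial. The multiplication map
\[
\Sym^2H^0(K_C\otimes\alpha)\to H^0(K_C^2\otimes\alpha^2)
\]
fails to be an isomorphism if and only if $H^0(E_C\otimes\alpha)\neq0$.
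\end{COR}

\proof
Use a Poincar\'e bundle normalized at a point of $C$. Over $\Pic^0(C)\setminus\{\OO_C\}$ the spaces $H^0(K_C\otimes\alpha)$ and $H^0(K_C^2\otimes\alpha^2)$ form bundles of ranks $5$ and $15$, with first Chern classes $-\theta$ and $-4\theta$. The determinant of the multiplication map is not identically zero, because a general Prym-canonical curve of genus $6$ is projectively normal (\cite{de}, see also \cite{cf}). So it defines a divisor $\mathcal Z$ of class $6\theta-4\theta=2\theta$ on $\Pic^0(C)$. By Theorem \ref{theta}, $\mathcal Z$ contains the support of $\Theta_E$.

It remains to see that $\Theta_E$ is reduced, for then $\mathcal Z-\Theta_E$ is effective and numerically trivial, hence zero. The N\'eron--Severi group of the Jacobian is $\mathbb Z\theta$. So if $\Theta_E$ were not reduced, it would be twice a translate of the theta divisor. Its multiplicity at the origin is at least $h^0(E_C)\geq5$. The theta divisor would then have a point of multiplicity at least three, and $C$ would carry a $g^2_5$. This is impossible for a general curve of genus $6$.
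\qed

\begin{thebibliography}{99}

\bibitem{af} M. Aprodu, G. Farkas, \emph{The Green conjecture for smooth curves lying on arbitrary K3 surfaces}, Compos. Math. 147 (2011), 839--851.

\bibitem{an} M. Aprodu, J. Nagel, \emph{Non-vanishing for Koszul cohomology of curves}, Comment. Math. Helv. 82 (2007).

\bibitem{bv} W. Barth, A. Verra, \emph{Torsion on K3-sections}, Sympos. Math. 32, Academic Press, 1991, 1--24.

\bibitem{cefs} A. Chiodo, D. Eisenbud, G. Farkas, F.-O. Schreyer, \emph{Syzygies of torsion bundles and the geometry of the level $\ell$ modular variety over $\overline{\mathcal M}_g$}, Invent. Math. 194 (2013).

\bibitem{cfvv} E. Colombo, G. Farkas, A. Verra, C. Voisin, \emph{Syzygies of Prym and paracanonical curves of genus 8}, \'Epijournal G\'eom. Alg\'ebrique 1 (2017), Art. 7.

\bibitem{cf} E. Colombo, P. Frediani, \emph{On the Koszul cohomology of canonical and Prym-canonical binary curves}, Bull. Lond. Math. Soc. 45 (2013); arXiv:1207.3230.

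\bibitem{de} O. Debarre, \emph{Sur le probl\`eme de Torelli pour les vari\'et\'es de Prym}, Amer. J. Math. 111 (1989).

\bibitem{ei} D. Eisenbud, \emph{Linear sections of determinantal varieties}, Amer. J. Math. 110 (1988).

\bibitem{fk1} G. Farkas, M. Kemeny, \emph{The generic Green--Lazarsfeld secant conjecture}, Invent. Math. 203 (2016).

\bibitem{fk2} G. Farkas, M. Kemeny, \emph{The Prym--Green conjecture for torsion line bundles of high order}, Duke Math. J. 166 (2017).

\bibitem{fk3} G. Farkas, M. Kemeny, \emph{The resolution of paracanonical curves of odd genus}, Geom. Topol. 22 (2018).

\bibitem{fl} G. Farkas, K. Ludwig, \emph{The Kodaira dimension of the moduli space of Prym varieties}, J. Eur. Math. Soc. 12 (2010).

\bibitem{fmp} G. Farkas, M. Musta\c t\u a, M. Popa, \emph{Divisors on $\mathcal M_{g,g+1}$ and the minimal resolution conjecture for points on canonical curves}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003).

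\bibitem{fv} G. Farkas, A. Verra, \emph{Moduli of theta-characteristics via Nikulin surfaces}, Math. Ann. 354 (2012).

\bibitem{gr} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, with an appendix by M. Green and R. Lazarsfeld, J. Differential Geom. 19 (1984), 125--171.

\bibitem{gl} M. Green, R. Lazarsfeld, \emph{Special divisors on curves on a K3 surface}, Invent. Math. 89 (1987).

\bibitem{hl} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem{kn} A. L. Knutsen, \emph{On $k$th-order embeddings of K3 surfaces and Enriques surfaces}, Manuscripta Math. 104 (2001).

\bibitem{la} R. Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J. Differential Geom. 23 (1986).

\bibitem{mu} S. Mukai, \emph{Curves, K3 surfaces and Fano 3-folds of genus $\leq10$}, in: Algebraic geometry and commutative algebra, Vol. I, Kinokuniya, 1988.

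\bibitem{pw} S. Payne, T. Willwacher, \emph{The Prym--Green conjecture in even genera up to 30}, arXiv:2610.05646.

\bibitem{ra} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France 110 (1982).

\bibitem{sd} B. Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. 96 (1974).

\bibitem{tr} H. L. Truong, \emph{On the Prym--Green conjecture in genus 16}, arXiv:2612.22283.

\bibitem{v02} C. Voisin, \emph{Green's generic syzygy conjecture for curves of even genus lying on a K3 surface}, J. Eur. Math. Soc. 4 (2002), 363--404.

\bibitem{v05} C. Voisin, \emph{Green's canonical syzygy conjecture for generic curves of odd genus}, Compos. Math. 141 (2005), 1163--1190.

\end{thebibliography}

\end{document}
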